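\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nm}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}

\title{Sharp Pathwise Razumikhin Stability Criteria for Time-Varying Stochastic Time-Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Razumikhin method for stochastic time-delay systems is studied in its original, pathwise form. The Lyapunov inequality is assumed only when the delayed value of a function $V$ is less than $q$ times its present value, and the hypothesis contains no expectation. Suppose that in this region $V$ has decay rate $\lambda$ and relative noise intensity at most $\sigma$. We prove that $q>1+\sigma^{2}/\lambda$ implies $p$th moment input-to-state stability for every constant delay, and that this constant cannot be lowered. If the rate is indefinite, with overshoot $\delta$, the optimal constant is $\e^{\delta}(1+\sigma^{2}/\lambda)$. The optimal constant for almost sure stability is also found. For arbitrary time-varying delays, Razumikhin's theorem is shown to be false for every gain and every nonzero noise level. It holds again once the gain grows as a power of the delay bound, and the exact exponent is $\sigma^{2}/(2\lambda+\sigma^{2})$. The proofs rest on a small-gain argument in a norm for which the gain can be computed exactly by Burke's theorem for Brownian queues. Two examples illustrate the results.
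\end{abstract}

\section{Introduction}

Models of engineering and biological processes often combine delayed feedback, random disturbances and coefficients that change with time. In the absence of noise, a basic stability test for such models is the theorem of Razumikhin \cite{Raz,Hale}: a Lyapunov function $V$ has to decrease only at those instants at which its recent values are less than $q$ times its present value. This hypothesis is checked pointwise, and nothing is required at other instants. Moreover, any gain $q>1$ works for all bounded delays. Teel \cite{Teel} explained the theorem as a small-gain result in the supremum norm and extended it to input-to-state stability.

Razumikhin-type theorems for It\^{o} equations were established by Mao \cite{Mao}. Input-to-state stability under Markovian switching was treated in \cite{HM}, and Lyapunov functions with indefinite derivatives in \cite{PZ}. Zhou and Luo \cite{ZL}, whose paper is the starting point of this one, removed restrictions on the indefinite rate by means of the uniformly stable functions of \cite{Zhou,ZE}.

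However, these theorems replace Razumikhin's condition by a comparison of the \emph{expectations} $\E V(x(t+s))$ and $\E V(x(t))$. The deterministic argument is then applied to the function $\E V(x(t))$. This loses the main feature of the method, because a condition on expectations involves the dynamics at all states, including those at which the past dominates the present. The obstacle to a pathwise theorem is that a diffusion can cross a level in spite of a negative drift, so the usual first-crossing argument fails. Pathwise estimates have been used for stabilization by noise under small delays \cite{AM} and for the existence of invariant measures \cite{BS}, under additional global conditions on the coefficients. To our knowledge, it has not been determined whether Razumikhin's own condition implies stability of a stochastic system, or for which gains.

The present paper answers this question. Let $\cL_V$ be the generator applied to $V$, and let $g$ be the diffusion coefficient. In the simplest case the hypothesis is
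\begin{equation}
\cL_V\leq-\lambda V,\quad |V_xg|\leq\sigma V\qquad\text{whenever}\quad V(x(t-\tau))<qV(x(t)). \label{intro}
\end{equation}
We obtain the following results.
\begin{enumerate}
\item Condition (\ref{intro}) implies moment stability for every constant delay if $q>1+\sigma^2/\lambda$. For every $q<1+\sigma^2/\lambda$ there is a scalar, globally Lipschitz counterexample. For an indefinite rate with overshoot $\delta$, the threshold is $\e^{\delta}(1+\sigma^2/\lambda)$. When the rate is imposed on $\ln V$, the threshold for almost sure stability is $\e^{\delta+\sigma^2/\lambda}$.
\item No gain works for all time-varying delays, however small $\sigma>0$ is. Put $\theta=1+2\lambda/\sigma^2$. For delays with $\dot d\leq\nu$, the critical gain is $(1-\nu)^{-1/\theta+o(1)}$ as $\nu\to1$. For general functionals of a history of length $\tau$, it is $\tau^{1/\theta+o(1)}$ as $\tau\to\infty$.
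\item All the sufficient conditions follow from one explicit inequality. It gives (integral) input-to-state stability and covers multiple, distributed, random and state-dependent delays.
\end{enumerate}
The idea is to replace the supremum norm in the small-gain argument by a supremum weighted with an independent geometric Brownian motion. In this norm a constant delay has gain $1$, and reflecting a decaying geometric Brownian motion at an arbitrary barrier has gain exactly $1+\sigma^2/\lambda$.

Section \ref{sec2} formulates the problem and develops the comparison principle. The stability theorems are proved in Section \ref{sec3} and their optimality in Section \ref{sec4}. Section \ref{sec5} contains examples, and Section \ref{sec6} concludes.

\section{\label{sec2}Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Let $(\Omega,\F,\{\F_t\},\mathbb{P})$ satisfy the usual conditions and carry a vector $\{\F_t\}$-Brownian motion $w$. We write $|\cdot|$ for the Euclidean norm, $a\vee b=\max\{a,b\}$ and $a^+=a\vee0$. For $\tau>0$, the space $\mathbf{C}=\mathbf{C}([-\tau,0],\R^n)$ has the supremum norm $\|\cdot\|$, and $x_t(s)=x(t+s)$. We also put $\|u\|_{[t_0,t]}=\sup_{t_0\le s\le t}|u(s)|$.

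Consider the stochastic functional differential equation (SFDE)
\begin{equation}
\dd x(t)=f(t,x_t,r(t),u(t))\,\dd t+g(t,x_t,r(t),u(t))\,\dd w(t),\qquad t\geq t_0\geq0. \label{sys}
\end{equation}
The initial segment $x_{t_0}=\xi$ is $\F_{t_0}$-measurable, with $\E\|\xi\|^p<\infty$ for a given $p>0$. The input $u$ is deterministic, measurable and locally bounded. The signal $r$ is any right-continuous adapted process with values in a finite set, for example a Markov chain. We assume that $f$ and $g$ are measurable and that a continuous adapted solution exists for all $t\geq t_0$. Our estimates apply to every such solution.

\begin{definition}
The SFDE (\ref{sys}) is $p$th moment input-to-state stable (ISS) if there are $\beta\in\mathcal{KL}$ and $\gamma_1\in\mathcal{K}$ such that, for all $\xi$, $u$ and $t\geq t_0\geq 0$,
\[
\E|x(t)|^p\leq\beta(\E\|\xi\|^p,t-t_0)+\gamma_1(\|u\|_{[t_0,t]}).
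\]
It is $p$th moment integral ISS (iISS) if this holds with the last term replaced by $\gamma_1(\int_{t_0}^t\gamma_2(|u(s)|)\dd s)$ for some $\gamma_2\in\mathcal{K}$.
\end{definition}

A \emph{Razumikhin function} is a continuous function $V:[-\tau,\infty)\times\R^n\to[0,\infty)$, of class $C^{1,2}$ where $x\neq0$, such that
\[
\mathrm{(A).}\qquad\alpha_1(|x|^p)\leq V(t,x)\leq\alpha_2(|x|^p)
\]
for a convex $\alpha_1\in\mathcal{K}_\infty$ and a concave $\alpha_2\in\mathcal{K}_\infty$. For $\phi\in\mathbf{C}$ with $\phi(0)\ne0$, let
\[
\cL_V(t,\phi,i,u)=V_t+V_xf+\tfrac12\mathrm{trace}(g^{\mathrm T}V_{xx}g).
\]
Here and in the conditions below, $V$ and its derivatives are evaluated at $(t,\phi(0))$, and $f,g$ at $(t,\phi,i,u)$.

We next specify the past values with which the present is compared. Fix gains $q_0,\dots,q_l\in(0,\infty]$ and continuous delays $d_k:[0,\infty)\to[0,\tau]$, $1\le k\le l$, such that
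\[
d_k(t)-d_k(s)\leq\nu_k(t-s)\quad(t\geq s),\qquad 0\leq\nu_k<1.
\]
Terms with infinite gain are omitted. For a nonnegative function $v$, put $(\cH v)(t)=0$ for $t<t_0$ and
\[
(\cH v)(t)=\max\Big\{\frac1{q_0}\sup_{t-\tau\leq s\leq t}v(s),\ \max_{1\leq k\leq l}\frac{v(t-d_k(t))}{q_k}\Big\},\qquad t\geq t_0.
\]
Let $V^*(t,\phi)$ be this maximum for the function $v(t+s)=V(t+s,\phi(s))$. The \emph{pathwise Razumikhin condition} is $V(t,\phi(0))>V^*(t,\phi)$. Its two basic cases are
\begin{align}
V^*(t,\phi)&=q^{-1}V(t-d(t),\phi(-d(t))), \label{point}\\
V^*(t,\phi)&=q^{-1}\sup_{-\tau\leq s\leq0}V(t+s,\phi(s)). \label{window}
\end{align}
Case (\ref{point}) is the one used for systems with a single point delay. Case (\ref{window}) is used for general functionals, including random and state-dependent delays.

\subsection{USF and Comparison Principles}

\begin{definition}
\cite{Zhou} A continuous function $\mu:[0,\infty)\to\R$ is a uniformly stable function (USF) with parameters $\lambda>0$ and $\delta\geq0$ if
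\[
\int_s^t\mu(y)\,\dd y\leq-\lambda(t-s)+\delta,\qquad t\geq s\geq0.
\]
\end{definition}

From now on $\sigma>0$ is fixed, and $B$, $B'$, $B_j$ denote independent standard scalar Brownian motions.

\begin{definition}
For a function $v:\R\to[0,\infty]$ that vanishes on some half-line $(-\infty,T)$, let
\[
\nm{v}=\E\sup_{t\geq T}\ v(t)\exp\big(\sigma B(t-T)-\tfrac12\sigma^2(t-T)\big).
\]
If $v$ is random, this expectation is taken over an independent $B$ only.
\end{definition}

In extreme value theory, this is the exponent functional of the Brown--Resnick process \cite{BR}. Decreasing $T$ multiplies the supremum by an independent factor of mean one. Hence $\nm{v}$ does not depend on $T$ and is translation invariant. It is also monotone and positively homogeneous, and
\begin{equation}
\sup_t v(t)\leq\nm{v},\qquad\nm{v\vee v'}\leq\nm{v}+\nm{v'},\qquad\nm{\mathbf{1}_{[0,L]}}<\infty. \label{basic}
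\end{equation}
In this definition, and in the suprema over chains below, the maximized quantity depends continuously on a coefficient and finitely many times, which range over a deterministic set. That set can be replaced by a countable dense subset. Such suprema are therefore measurable, and they are increasing limits of finite maxima.

For a continuous function $X$, define
\[
(Q_Xv)(t)=\sup_{s\leq t}v(s)\e^{X(t)-X(s)}.
\]
This is the process $\e^{X}$ reflected upward at the barrier $v$. To compute its gain we use the Brownian version of Burke's theorem, stated here with time reversed.

\begin{lemma}
\label{burke}\cite{HW,OY} For $c>0$ and $s\geq0$, let
\[
R(s)=\sup_{t\geq s}\{B(t)-B(s)+B'(t)-B'(s)-c(t-s)\}.
\]
Then $R(0)$ is exponentially distributed with rate $c$, and $\tilde B(s)=B(s)+R(s)-R(0)$, $s\geq0$, is a standard Brownian motion independent of $R(0)$.
\end{lemma}

\begin{lemma}
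\label{gain}Let $\lambda>0$, and let $X$ be a Brownian motion with variance parameter $\sigma^2$ and drift $-(\lambda+\sigma^2/2)$. Then, for every deterministic $v$,
\[
\E\nm{Q_Xv}=\Big(1+\frac{\sigma^2}{\lambda}\Big)\nm{v}.
\]
\end{lemma}

\begin{proof}
We may assume that $v$ vanishes on $(-\infty,0)$ and that $X(t)=\sigma B'(t)-(\lambda+\sigma^2/2)t$. Take $c=(\lambda+\sigma^2)/\sigma$ in Lemma \ref{burke}. Exchanging the two suprema gives
\[
\sup_{t\ge0}(Q_Xv)(t)\e^{\sigma B(t)-\sigma^2t/2}
=\sup_{s\ge0}v(s)\e^{\sigma B(s)-\sigma^2s/2+\sigma R(s)}
=\e^{\sigma R(0)}\sup_{s\ge0}v(s)\e^{\sigma\tilde B(s)-\sigma^2s/2}.
\]
The last two factors are independent. Their means are $c/(c-\sigma)=1+\sigma^2/\lambda$ and $\nm{v}$.
\end{proof}

We next bound the gain of the memory operator $\cH$. Define
\begin{equation}
\Gamma=\frac{\kappa(\sigma^2\tau)}{q_0}+\sum_{k=1}^l\frac1{(1-\nu_k)q_k},\qquad
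\kappa(s)=\inf_{y>0}\e^{y}\Big(1+\frac sy\Big). \label{Gamma}
\end{equation}
The function $\kappa$ is concave, hence continuous on $(0,\infty)$. It satisfies $1\le\kappa(s)\leq\min\{\e(1+s),\e^{\sqrt s}(1+\sqrt s)\}$.

\begin{lemma}
\label{memory}For every $v$, we have $\nm{\cH v}\leq\Gamma\nm{v}$.
\end{lemma}

\begin{proof}
Assume $\nm v<\infty$. By (\ref{basic}), we can treat the terms of $\cH$ separately.

\emph{The window term.} Let $X$ be as in Lemma \ref{gain}, with $\lambda=y/\tau$. Then
\[
\sup_{t-\tau\leq s\leq t}v(s)\leq\e^y\sup_{s\leq t}v(s)\e^{-\lambda(t-s)}\leq\e^y\,\E(Q_Xv)(t).
\]
Since $\nm{\E Q_Xv}\leq\E\nm{Q_Xv}=(1+\sigma^2\tau/y)\nm v$, this term contributes at most $\kappa(\sigma^2\tau)\nm v/q_0$.

\emph{A scaling inequality.} Fix $v_1,\dots,v_N\geq0$. For $a\in(0,\infty)^{N-1}$, let
\[
\Phi(a)=\E\max_{1\le i\leq N}v_iZ_1\cdots Z_{i-1},
\]
where the $\ln Z_i$ are independent normal variables with mean $-a_i/2$ and variance $a_i$. By Jensen's inequality, $\Phi$ is nondecreasing in each $a_i$. We claim that
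\begin{equation}
\Phi(ca)\leq c\,\Phi(a),\qquad c\geq1. \label{scaling}
\end{equation}

For a function $U$ on $(0,\infty)$, put $(P_sU)(y)=\E U(y/Z)$, where $Z=\e^{B(s)-s/2}$. The Markov semigroup $P_s$ preserves Lebesgue integrals because $\E Z=1$. It is symmetric on $L^2(0,\infty)$ because $\E\{ZU(Z)\}=\E U(1/Z)$, and it is strongly continuous there. Thus $P_s=\e^{-s\mathcal{A}}$ for a self-adjoint operator $\mathcal{A}\geq0$.

Let $\chi_i=\mathbf{1}_{(0,v_i)}$, $U_N=\chi_N$ and $\hat U_1=\chi_1$. Define integrable $[0,1]$-valued functions by
\[
1-U_i=(1-\chi_i)(1-P_{a_i}U_{i+1}),\qquad1-\hat U_{i+1}=(1-\chi_{i+1})(1-P_{a_i}\hat U_i).
\]
Then $U_i(y)=\mathbb{P}\{\max_{j\geq i}v_jZ_i\cdots Z_{j-1}>y\}$, so $\Phi=\int U_1$. Using $(1-\chi_i)^2=1-\chi_i$ and the symmetry of $P_{a_i}$, we get
\begin{align*}
\int[1-(1-\hat U_i)(1-U_i)]&=\int\hat U_i+\int U_{i+1}-\langle\hat U_i,P_{a_i}U_{i+1}\rangle\\
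&=\int[1-(1-\hat U_{i+1})(1-U_{i+1})].
\end{align*}
All these quantities therefore equal $\int U_1=\Phi$, and so does $\int\hat U_N$.

Neither $\hat U_i$ nor $U_{i+1}$ depends on $a_i$. The Cauchy--Schwarz inequality and the bound $0\le z\e^{-z}\leq(1-\e^{-2z})/2$ for $z\geq0$ yield
\begin{align*}
a_i\frac{\partial\Phi}{\partial a_i}&=\langle\hat U_i,a_i\mathcal{A}\e^{-a_i\mathcal{A}}U_{i+1}\rangle\\
&\leq\tfrac14\big(\|\hat U_i\|_2^2-\|P_{a_i}\hat U_i\|_2^2\big)+\tfrac14\big(\|U_{i+1}\|_2^2-\|P_{a_i}U_{i+1}\|_2^2\big).
\end{align*}
Moreover,
\[
\|\hat U_{i+1}\|_2^2-\|P_{a_i}\hat U_i\|_2^2=\int\chi_{i+1}\big(1-(P_{a_i}\hat U_i)^2\big)
\leq2\int\chi_{i+1}(1-P_{a_i}\hat U_i)=2\int(\hat U_{i+1}-\hat U_i).
\]
Summing over $i$ and using $\|\hat U_1\|_2^2=\int\hat U_1$, we obtain $\sum_{i<N}(\|\hat U_i\|_2^2-\|P_{a_i}\hat U_i\|_2^2)\leq2\Phi$. The same argument in reverse order bounds the corresponding sum for the $U_{i+1}$ by $2\Phi$. Hence $\sum_ia_i\,\partial\Phi/\partial a_i\leq\Phi$. Thus $\Phi(ca)/c$ is nonincreasing in $c$, which proves (\ref{scaling}).

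\emph{The point delay terms.} Put $h(t)=t-d_k(t)$. Take times $t_0\le t_1<\dots<t_N$ and let $v_i=v(h(t_i))$. The restriction of $v\circ h$ to these times has norm $\Phi(a)$, where $a_i=\sigma^2(t_{i+1}-t_i)$. With $a_i'=\sigma^2(h(t_{i+1})-h(t_i))$ we have $a_i\leq a_i'/(1-\nu_k)$. Therefore
\[
\Phi(a)\leq\frac{\Phi(a')}{1-\nu_k}\leq\frac{\nm v}{1-\nu_k}.
\]
Taking the supremum over finite sets of times completes the proof.
\end{proof}

Lemma \ref{gain} needs a barrier that is independent of the noise, whereas in a delay equation the same noise generates the barrier. The next lemma shows that using fresh noise after each passage through the delay can only increase the result. A \emph{chain with $N$ jumps} is a sequence $\gamma$ of times $a_0\leq b_0\leq a_1\leq\dots\leq a_N\leq b_N$. It \emph{runs} along each $[a_j,b_j]$ and \emph{jumps} from $b_{j-1}$ to $a_j$.

\begin{lemma}
\label{decouple}Let $M$ be a continuous martingale starting from $M(t_0)=0$, with $\dd\langle M\rangle\leq\sigma^2\dd t$. Set $M=0$ on $[t_0-\tau,t_0]$ and $X(t)=M(t)-\frac12\langle M\rangle(t)-\lambda t$. Let $X_0,\dots,X_N$ be independent copies of the Brownian motion in Lemma \ref{gain}. For any deterministic family of chains with $N$ jumps in $[t_0-\tau,\infty)$ and any constants $c_\gamma\geq0$,
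\[
\E\Big\{\sup_\gamma c_\gamma\e^{\sum_j(X(b_j)-X(a_j))}\,\Big|\,\F_{t_0}\Big\}\leq\E\sup_\gamma c_\gamma\e^{\sum_j(X_j(b_j)-X_j(a_j))}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite families. The first step is a convex comparison in the spirit of \cite{Hajek}. Enlarge the probability space by a Brownian motion $B'$ independent of $\F$, and put
\[
W(t)=M(t)+\int_{t_0-\tau}^t\big(\sigma^2-\dd\langle M\rangle/\dd s\big)^{1/2}\dd B'(s).
\]
By L\'evy's characterization, $W/\sigma$ is a Brownian motion independent of $\F_{t_0}$. Given $\F$, the added integral is a centered Gaussian process with independent increments. Since the intervals of a chain do not overlap,
\[
\e^{\sum_j(X(b_j)-X(a_j))}=\E\Big\{\e^{\sum_j[W(b_j)-W(a_j)-(\lambda+\sigma^2/2)(b_j-a_j)]}\,\Big|\,\F\Big\}.
\]
By Jensen's inequality, it is therefore enough to prove the bound with $W$ in place of $M$.

The exponents on the two sides are now Gaussian vectors indexed by $\gamma$, with equal means and equal variances. For two chains with intervals $I_j$ and $I_j'$, the covariance is $\sigma^2\sum_{j,k}|I_j\cap I_k'|$ on the left and $\sigma^2\sum_j|I_j\cap I_j'|$ on the right. Slepian's inequality \cite{Slepian} states that, for fixed means and variances, larger covariances increase the probability that all coordinates lie below prescribed levels. Hence the maximum on the left is stochastically smaller than the one on the right.
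\end{proof}

We can now state the comparison principle. A stochastic differential is said to hold on a random set of times if its integrated form holds on each closed stochastic interval contained in that set.

\begin{lemma}
\label{comparison}Let $\lambda>0$ and $(1+\sigma^2/\lambda)\Gamma<1$. There are $C,\varepsilon>0$, depending only on $\lambda,\sigma,\tau,\Gamma$, with the following property. Let $c\geq0$ and $T\geq t_0$ be constants, and let $v$ be a nonnegative continuous adapted process on $[t_0-\tau,T]$. Suppose that
\[
\dd v=F\,\dd t+G\,\dd w,\qquad F\leq-\lambda v,\qquad|G|\leq\sigma v
\]
on $\mathcal{O}=\{t\in[t_0,T]:v(t)>c\vee(\cH v)(t)\}$, with $F,G$ progressively measurable. Then
\[
\E\Big\{\sup_{t_0\leq t\leq T}\e^{\varepsilon(t-t_0)}v(t)\,\Big|\,\F_{t_0}\Big\}\leq C\big(\|v_{t_0}\|+c\,\e^{\varepsilon(T-t_0)}\big).
\]
\end{lemma}

\begin{proof}
Put $M(t)=\int_{t_0}^t\mathbf{1}_{\mathcal{O}}(G/v)\,\dd w$, define $X$ as in Lemma \ref{decouple}, and write $Q=Q_X$. The set $\mathcal{O}$ is relatively open. Apply It\^{o}'s formula to $\ln v$, starting at rational times and stopping before leaving $\mathcal{O}$. By continuity, almost surely,
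\[
v(t)\leq v(s)\e^{X(t)-X(s)}\qquad\text{whenever }(s,t]\subset\mathcal{O}.
\]
For $t\in[t_0,T]$, take $s$ to be the last point of $[t_0,t]$ outside $\mathcal{O}$, or $t_0$ if there is none. Extending $v$ by zero, we obtain
\[
v\leq Qb\vee Q\cH v,\qquad b=\|v_{t_0}\|\mathbf{1}_{[t_0-\tau,t_0]}\vee c\mathbf{1}_{[t_0,T]}.
\]
Both $Q$ and $\cH$ are monotone and homogeneous, and they commute with maxima. Iteration gives, for every $N$,
\begin{equation}
v\leq\sum_{j<N}(Q\cH)^jQb+(\sup v)\,(Q\cH)^NQ\mathbf{1}_{[t_0-\tau,T]}. \label{iterate}
\end{equation}

Choose $\varepsilon\in(0,\lambda)$ so small that $\rho=\e^{\varepsilon\tau}C_0\Gamma<1$, where $C_0=1+\sigma^2/(\lambda-\varepsilon)$. Put $\omega(t)=\e^{\varepsilon(t-t_0)}$. For a deterministic $\psi\geq0$ supported in $[t_0-\tau,T]$, let
\[
S_N(\psi)=\sup_t\omega(t)\big((Q\cH)^NQ\psi\big)(t).
\]
We have $\omega\,Q_X\psi=Q_{X+\varepsilon t}(\omega\psi)$ and $\omega\,\cH\psi\leq\e^{\varepsilon\tau}\cH(\omega\psi)$. Writing out the operators expresses their composition as a supremum over chains with deterministic coefficients, in which each $Q$ gives a run and each $\cH$ a jump. Apply Lemma \ref{decouple} with $\lambda-\varepsilon$ in place of $\lambda$, then (\ref{basic}), and then Lemmas \ref{gain} and \ref{memory} alternately. This gives
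\begin{align*}
\E\{S_N(\psi)\mid\F_{t_0}\}&\leq\e^{N\varepsilon\tau}\,\E\nm{Q_{X_N}\cH Q_{X_{N-1}}\cdots\cH Q_{X_0}(\omega\psi)}\\
&\leq C_0\rho^N\nm{\omega\psi}.
\end{align*}
In particular, the last term of (\ref{iterate}) tends to zero almost surely. The conditional expectation in the statement is thus at most
\[
\frac{C_0}{1-\rho}\big(\|v_{t_0}\|\,\nm{\mathbf{1}_{[0,\tau]}}+c\,\nm{\omega\mathbf{1}_{[t_0,T]}}\big).
\]
Covering $[t_0,T]$ by unit intervals gives $\nm{\omega\mathbf{1}_{[t_0,T]}}\leq\omega(T)\nm{\mathbf{1}_{[0,1]}}/(1-\e^{-\varepsilon})$, which finishes the proof.
\end{proof}

\section{\label{sec3}Razumikhin-Type Stability Theorems}

Throughout this section, $V$ is a Razumikhin function, $\mu$ is a USF with parameters $(\lambda,\delta)$, and $\varpi\in\mathcal{K}_\infty$. The conditions on $\cL_V$ are pointwise in the deterministic variables $(t,\phi,i,u)$. We begin with ISS.

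\begin{theorem}
\label{th1}(Pathwise Razumikhin Theorem for ISS) Suppose that
\[
\mathrm{(B_1).}\qquad\cL_V\leq\mu(t)V,\quad|V_xg|\leq\sigma V,\qquad\text{if }\ V>\max\{\varpi(|u|),V^*(t,\phi)\},
\]
and that, with $\Gamma$ given by (\ref{Gamma}),
\begin{equation}
\e^{\delta}\Big(1+\frac{\sigma^2}{\lambda}\Big)\Gamma<1. \label{main}
\end{equation}
Then the SFDE (\ref{sys}) is $p$th moment ISS. More precisely, put $V_0=\max_{-\tau\le s\le0}V(t_0+s,\xi(s))$. There are $C,\varepsilon>0$, independent of $t_0$, $\xi$ and $u$, such that for all $T\geq t_0$,
\begin{equation}
\E\Big\{\sup_{t_0\leq t\leq T}\e^{\varepsilon(t-t_0)}V(t,x(t))\,\Big|\,\F_{t_0}\Big\}\leq C\big(V_0+\e^{\varepsilon(T-t_0)}\varpi(\|u\|_{[t_0,T]})\big). \label{est}
\end{equation}
In particular, if $u\equiv0$, then $V(t,x(t))$ decays exponentially both in mean and almost surely.
\end{theorem}

\begin{proof}
We remove the indefinite rate by a bounded weight, a standard device (see \cite{MM}). For $t\geq0$, let
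\[
\eta(t)=\sup_{t'\geq t}\int_t^{t'}(\mu(s)+\lambda)\,\dd s\in[0,\delta],
\]
and put $\eta(t)=\eta(0)$ for $t<0$. The function $\eta(t)+\int_0^t(\mu+\lambda)$ is locally Lipschitz and nonincreasing. Hence $\dot\eta\leq-\mu-\lambda$ almost everywhere.

Put $v(t)=\e^{\eta(t)}V(t,x(t))$ and $c=\e^{\delta}\varpi(\|u\|_{[t_0,T]})$. Wherever $v>c\vee\e^{\delta}\cH v$, we have $x(t)\neq0$ and the premise of $\mathrm{(B_1)}$ holds. There, by It\^{o}'s formula, $v$ has drift at most $-\lambda v$ and diffusion coefficient of norm at most $\sigma v$. By (\ref{main}), Lemma \ref{comparison} applies with the gains $\e^{-\delta}q_k$. This gives (\ref{est}).

By (A) and Jensen's inequality,
\[
\alpha_1(\E|x(T)|^p)\leq C\e^{-\varepsilon(T-t_0)}\alpha_2(\E\|\xi\|^p)+C\varpi(\|u\|_{[t_0,T]}).
\]
Since $\alpha_1^{-1}$ is subadditive, ISS follows. For $u\equiv0$, let $T\to\infty$ in (\ref{est}).
\end{proof}

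The same gain condition gives iISS when the input enters the drift bound additively.

\begin{theorem}
\label{th2}(Pathwise Razumikhin Theorem for iISS) The SFDE (\ref{sys}) is $p$th moment iISS if (\ref{main}) holds and
\[
\mathrm{(B_2).}\qquad\cL_V\leq\mu(t)V+\varpi(|u|),\quad|V_xg|\leq\sigma V,\qquad\text{if }\ V>V^*(t,\phi).
\]
\end{theorem}

\begin{proof}
Choose $\varrho>1$ such that (\ref{main}) remains true with $\varrho\sigma$ and $q_k/\varrho$ in place of $\sigma$ and $q_k$. With $v$ as in the previous proof, put
\[
y(t)=\e^{\delta}\int_{t_0}^{t\vee t_0}\varpi(|u(s)|)\,\dd s,\qquad\bar v=(v-y)^+,\qquad c=\frac{\varrho\,y(T)}{\varrho-1}.
\]
Consider the times in $[t_0,T]$ at which $\bar v>c\vee\varrho\e^{\delta}\cH\bar v$. At these times $y(T)<(1-1/\varrho)\bar v$. Since (\ref{main}) implies $q_k>\e^{\delta}$ for all $k$,
\[
\e^{\delta}\cH v\leq\e^{\delta}\cH\bar v+y(T)<\bar v\leq v\leq(2-1/\varrho)\bar v\leq\varrho\bar v.
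\]
Thus the premise of $\mathrm{(B_2)}$ holds. It follows that $\bar v=v-y$ has drift at most $-\lambda\bar v$ and diffusion coefficient of norm at most $\varrho\sigma\bar v$. Lemma \ref{comparison} and the bound $V\le\bar v+y$ give
\[
\E V(T,x(T))\leq C\e^{-\varepsilon(T-t_0)}\alpha_2(\E\|\xi\|^p)+C\int_{t_0}^T\varpi(|u(s)|)\,\dd s.
\]
The conclusion follows from (A) as before.
\end{proof}

For one constant delay we have $\Gamma=1/q$, and the conditions do not depend on the delay.

\begin{corollary}
\label{constant}(Constant Delay) Let $V^*$ be given by (\ref{point}) with $d\equiv\tau$.
\begin{enumerate}
\item If $q>\e^{\delta}(1+\sigma^2/\lambda)$, then $\mathrm{(B_1)}$ implies $p$th moment ISS and $\mathrm{(B_2)}$ implies $p$th moment iISS.
\item Suppose that $u\equiv0$, that $q>\e^{\delta+\sigma^2/\lambda}$, and that
\[
\mathrm{(B_3).}\qquad\cL_{\ln V}\leq\mu(t),\quad|V_xg|\leq\sigma V,\qquad\text{if }\ V>V^*(t,\phi).
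\]
Then $\limsup_{t\to\infty}t^{-1}\ln V(t,x(t))<0$ almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 is immediate. For Item 2, note that the proof of (\ref{est}) does not use the convexity or concavity in (A), so it applies to any positive power of $V$. For $0<m<2\lambda/\sigma^2$, the function $V^m$ satisfies $\mathrm{(B_1)}$ with rate $m\mu+m^2\sigma^2/2$, noise bound $m\sigma$ and gain $q^m$. Condition (\ref{main}) becomes
\[
q>\e^{\delta}\Big(1+\frac{m\sigma^2}{\lambda-m\sigma^2/2}\Big)^{1/m}.
\]
The right side tends to $\e^{\delta+\sigma^2/\lambda}$ as $m\to0$. So (\ref{est}) holds for $V^m$ when $m$ is small, and the claim follows.
\end{proof}

For rapidly varying or long delays, it is better to use powers of $V$ larger than one.

\begin{corollary}
\label{variable}(Variable Delays) Let $\theta=1+2\lambda/\sigma^2$ and $1\leq m<\theta$. Condition $\mathrm{(B_1)}$ implies $p$th moment ISS, and almost sure exponential decay of $V$ when $u\equiv0$, in each of the following cases.
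\begin{enumerate}
\item $V^*$ is given by (\ref{point}), the delay has rate bound $\nu\in[0,1)$, and
\[
q>\e^{\delta}\Big(\frac{\theta+m}{\theta-m}\cdot\frac1{1-\nu}\Big)^{1/m}.
\]
\item $V^*$ is given by (\ref{window}), and
\[
q>\e^{\delta}\Big(\frac{\theta+m}{\theta-m}\,\kappa(m^2\sigma^2\tau)\Big)^{1/m}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The function $V^m$ satisfies $\mathrm{(B_1)}$ with gain $q^m$, input function $\varpi^m$, noise bound $m\sigma$ and rate $m\mu+m(m-1)\sigma^2/2$. This rate is a USF with parameters $\lambda_m=m\sigma^2(\theta-m)/2$ and $m\delta$. Since $1+m^2\sigma^2/\lambda_m=(\theta+m)/(\theta-m)$, estimate (\ref{est}) holds for $V^m$. The conditional Jensen inequality then gives it for $V$, with $\varepsilon/m$ in place of $\varepsilon$.
\end{proof}

We close this section by comparing these results with earlier ones. If $g=0$, then $\sigma$ may be taken arbitrarily small, and in case (\ref{window}) condition (\ref{main}) becomes $q>\e^{\delta}$. For $\delta=0$ this is Razumikhin's condition $q>1$. For $\delta>0$ it is a condition of the type obtained in \cite{ZE,ZL}.

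The stochastic theorems of \cite{Mao,HM,PZ,ZL} use hypotheses of the form
\[
\E\cL_V(x,y)\leq\mu\,\E V(x)\qquad\text{whenever}\quad\E V(y)\leq q\,\E V(x),
\]
where $y$ is the delayed state. Since the law of the solution is unknown, this is normally verified for all random pairs $(x,y)$. Apply it to a pair that equals a given $(x,y)$ or a fixed $(x_0,0)$, $x_0\neq0$, with odds $qV(x_0):V(y)$. This yields the global inequality $\cL_V(x,y)\leq\mu V(x)+bV(y)$, with $b$ independent of $(x,y)$. So such a hypothesis forces a linear bound in $V(y)$ everywhere, whereas $\mathrm{(B_1)}$ imposes nothing outside the Razumikhin region. When a global bound is available, the earlier theorems can exploit it and may give a less restrictive condition. The next section shows that the constants in Corollary \ref{constant} cannot be improved without such extra information.

\section{\label{sec4}Optimality of the Razumikhin Gains}

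All the counterexamples come from one scalar equation. Let $V=|x|^p$, let $V^*$ be given by (\ref{point}) or (\ref{window}), and let $\mu$ be continuous and periodic. For $K>0$, consider
\begin{equation}
\dd x=\Big[\Big(\frac{\mu(t)}p-\frac{(p-1)\sigma^2}{2p^2}\Big)x+K\big(V^*(t,x_t)^{1/p}-|x|\big)^+\Big]\dd t+\frac\sigma p\,x\,\dd w,\qquad t\geq0. \label{test}
\end{equation}
Here $V^*(t,x_t)^{1/p}$ equals $q^{-1/p}|x(t-d(t))|$ or $q^{-1/p}\|x_t\|$. The coefficients are thus globally Lipschitz and vanish at zero. Whenever $V>V^*$,
\[
\cL_V=\mu(t)V,\qquad\cL_{\ln V}=\mu(t)-\sigma^2/2,\qquad|V_xg|=\sigma V,
\]
whatever the value of $K$.

Let $P$ be a period of $\mu$. In case (\ref{point}), assume that $d$ also has period $P$ and that $h(t)=t-d(t)$ is strictly increasing. Call a chain \emph{admissible} if $a_0=0$, $a_N<b_N=P$, and each jump satisfies
\[
b_{j-1}=h(a_j)\ \text{ in case (\ref{point})},\qquad a_j-b_{j-1}\leq\tau\ \text{ in case (\ref{window})}.
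\]
Put $X(t)=\sigma w(t)+\int_0^t(\mu(s)-\sigma^2/2)\,\dd s$ and
\[
S=\sup\Big\{\sum_{j=0}^N\big(X(b_j)-X(a_j)\big)-N\ln q\Big\},
\]
where the supremum is over all admissible chains. The chain without jumps shows that $S\geq X(P)$.

\begin{lemma}
\label{realize}Consider (\ref{test}) with any positive constant initial segment. If $\E\e^S>1$, then for all large $K$ the moment $\E|x(t)|^p$ grows exponentially. If $\E S>0$, then for all large $K$ the solution grows exponentially almost surely.
\end{lemma}

\begin{proof}
The substitution $z=x\e^{-X/p}$ turns (\ref{test}) into
\[
\dot z=K\big(\e^{-X/p}V^*(t,x_t)^{1/p}-|z|\big)^+,
\]
which can be solved path by path. In particular, $z$ is nondecreasing for $t\geq0$, and positive initial data give positive solutions.

Let $\Xi_K$ be the infimum of $x(P)^p$ over all positive initial segments $\phi$ with $\phi(0)=1$. It is a function of $w$ on $[0,P]$, measurable by continuous dependence on $\phi$, and $\Xi_K\geq\e^{X(P)}$. We claim that
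\begin{equation}
\liminf_{K\to\infty}\Xi_K\geq\e^S. \label{limit}
\end{equation}

Let $\zeta(t)=\liminf_{K\to\infty}\inf_\phi z(t)^p$. This function is nondecreasing, with $\zeta(0)=1$. Consider an admissible jump from $b\geq0$ to $a$. In case (\ref{window}), put $h(t)=t-(a-b)$ for this jump, so that $h(a)=b$ in both cases. For $a<t'<t''$ we have $\dot z\geq K(R-z)$ on $[t',t'']$, where
\[
R=q^{-1/p}z(h(t'))\min_{t'\leq t\leq t''}\e^{(X(h(t))-X(t))/p}.
\]
Hence $z(t'')\geq(1-\e^{-K(t''-t')})R$. Let $K\to\infty$, use $h(t')>b$, and then let $t''\downarrow a$. We obtain
\[
\zeta(a+)\geq q^{-1}\e^{X(b)-X(a)}\zeta(b+).
\]
Apply this to each jump of an admissible chain. Since $\zeta(b_j+)\ge\zeta(a_j+)$ and $\zeta(P)\geq\zeta(a_N+)$, multiplying by $\e^{X(P)}$ proves (\ref{limit}).

By Fatou's lemma, for large $K$ we have $\E\Xi_K>1$ under the first hypothesis and $\E\ln\Xi_K>0$ under the second. By homogeneity and periodicity, $(x(iP)/x(0))^p$ is bounded below by a product of $i$ independent copies of $\Xi_K$. Taking expectations, or using the strong law of large numbers, gives exponential growth along the times $iP$. The bound $x(t)^p\geq x(iP)^p\e^{X(t)-X(iP)}$ for $t\geq iP$ extends this to all times.
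\end{proof}

For a long constant delay, $S$ is bounded below in terms of the Brownian last-passage time of \cite{GW},
\[
\Lambda_N(L)=\max_{0=y_0\leq y_1\leq\dots\leq y_{N+1}=L}\ \sum_{j=0}^N\big(B_j(y_{j+1})-B_j(y_j)\big).
\]
We need the following known facts.

\begin{lemma}
\label{gue}Let $H$ be a random Hermitian matrix of order $N+1$ with density proportional to $\exp(-\mathrm{trace}\,H^2/2)$.
\begin{enumerate}
\item \cite{Bar,GTW} $\Lambda_N(L)$ has the same law as $\sqrt L\,\lambda_{\max}(H)$.
\item \cite{HT} $\E\,\mathrm{trace}\,\e^{sH}=\e^{s^2/2}T_N(s^2)$, where $T_N(y)=\sum_{j=0}^N\binom{N+1}{j+1}y^j/j!$.
\item \cite{AGZ} $\E\lambda_{\max}(H)=(2+o(1))\sqrt N$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{th3}(Optimality for Constant Delays) Let $p,q,\lambda,\sigma>0$ and $\delta\geq0$. For every sufficiently large constant delay $\tau$, the following statements hold in case (\ref{point}).
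\begin{enumerate}
\item If $q<\e^{\delta}(1+\sigma^2/\lambda)$, then some system (\ref{test}) satisfies $\mathrm{(B_1)}$ with a USF of parameters $(\lambda,\delta)$, and yet $\E|x(t)|^p$ grows exponentially.
\item If $q<\e^{\delta+\sigma^2/\lambda}$, then some system (\ref{test}) satisfies $\mathrm{(B_3)}$ with such a USF, and yet $|x(t)|$ grows exponentially almost surely.
\end{enumerate}
For $\delta=0$ these systems are time-invariant.
\end{theorem}

\begin{proof}
Put $\tilde q=q\e^{-\delta}$. For Item 1, choose $\lambda'>\lambda$ with $\tilde q<1+\sigma^2/\lambda'$. Termwise integration gives
\[
\int_0^\infty\e^{-\lambda'L}T_N(\sigma^2L)\,\dd L=\frac{(1+\sigma^2/\lambda')^{N+1}-1}{\sigma^2}.
\]
For large $N$ this exceeds $(N+1)\tilde q^N/(\lambda'-\lambda)$. So there are $N$ and $L>0$ such that
\begin{equation}
\e^{-\lambda L}T_N(\sigma^2L)>(N+1)\tilde q^N. \label{NL}
\end{equation}
Since $\mathrm{trace}\,\e^{sH}\leq(N+1)\e^{s\lambda_{\max}(H)}$ for $s>0$, Lemma \ref{gue} yields $\E\e^{S_\infty}>1$, where
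\[
S_\infty=\sigma\Lambda_N(L)-(\lambda+\sigma^2/2)L-N\ln\tilde q.
\]

Let $\tau\geq L$. The processes $B_j(y)=w(j\tau+y)-w(j\tau)$, $0\leq y\leq L$, are independent, and we use them to define $\Lambda_N(L)$. For an odd integer $k$, put
\[
\eta(t)=\frac\delta2\Big(1+\cos\frac{k\pi t}\tau\Big),\qquad\mu=-\lambda-\dot\eta.
\]
Then $\mu$ is a USF with parameters $(\lambda,\delta)$. Let $P$ be the least multiple of $2\tau/k$ that exceeds $N\tau+L$.

Given $0<y_1<\dots<y_N<L$, let $a_j$ be a multiple of $2\tau/k$ nearest to $j\tau+y_j$, and put $b_{j-1}=a_j-\tau$ for $1\le j\le N$. For large $k$ this defines an admissible chain. We have $\eta(a_j)=\eta(P)=\delta$ for all $j$, and $\eta(b_j)=0$ for $j<N$. So $\eta$ contributes exactly $N\delta$ to the sum defining $S$. By the continuity of $w$, it follows that $\liminf_{k\to\infty}S\geq S_\infty$. Fatou's lemma gives $\E\e^S>1$ for large $k$, and Lemma \ref{realize} proves Item 1.

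For Item 2, use the coefficient $\mu=-\lambda-\dot\eta+\sigma^2/2$ in (\ref{test}). Then $\mathrm{(B_3)}$ holds with the USF $-\lambda-\dot\eta$. For $\tau\ge L$, the same chains give
\[
\liminf_{k\to\infty}S\geq\sigma\Lambda_N(L)-\lambda L-N\ln\tilde q.
\]
Take $L=N\sigma^2/\lambda^2$. By Lemma \ref{gue}, the right side has mean $N(\sigma^2/\lambda-\ln\tilde q+o(1))$, which is positive for large $N$. The inequality $S\geq X(P)$ provides an integrable lower bound that is uniform in $k$. Hence $\E S>0$ for large $k$ by Fatou's lemma, and Lemma \ref{realize} applies.
\end{proof}

For any given $\lambda$, $q$ and $\tau$, inequality (\ref{NL}) holds with $N=1$ and $L=\tau$ once $\sigma$ is large. The noise bound in $\mathrm{(B_1)}$ therefore cannot be omitted, even for a short delay. We now turn to variable delays.

\begin{theorem}
\label{th4}(Optimality for Variable Delays) Let $\mu\equiv-\lambda<0$, $\theta=1+2\lambda/\sigma^2$ and $q>1$. In each of the following cases, for large $K$, system (\ref{test}) satisfies $\mathrm{(B_1)}$ and has solutions that grow exponentially almost surely.
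\begin{enumerate}
\item $V^*$ is given by (\ref{point}), $0<\nu<1$, $q<(1-\nu)^{-1/\theta}$, and $d$ is a suitable positive, periodic, piecewise linear delay with $\dot d\leq\nu$.
\item $V^*$ is given by (\ref{window}), $q\leq\tau^{1/\theta-\epsilon}$ for a fixed $\epsilon>0$, and $\tau$ is sufficiently large.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $X(t)=\sigma w(t)-\theta\sigma^2t/2$. Let $D(L)=\E\max_{0\leq s\leq t\leq L}(X(t)-X(s))$. We first show that
\begin{equation}
D(L)\geq(1/\theta-o(1))\ln L\qquad\text{as }L\to\infty. \label{rise}
\end{equation}
Divide $[0,L]$ into intervals of length $\ell=4(\theta\sigma)^{-2}\ln L$. The increments of $X$ on them are independent normal variables. Their maximum has mean
\[
(1+o(1))\,\sigma\sqrt{2\ell\ln(L/\ell)}-\theta\sigma^2\ell/2.
\]
The same formula holds with $\ell/2$ in place of $\ell$, and it then equals $(2/\theta-1/\theta+o(1))\ln L$. This proves (\ref{rise}). By Lemma \ref{realize}, it remains to show that $\E S>0$ in each case.

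\emph{Item 1.} Put $\rho=1/(1-\nu)$, and choose an integer $J$ with $J\ln\rho>(J+1)\theta\ln q$. For an integer $k\geq1$, tile $\R$ by consecutive intervals $I_j$, $j\in\mathbf{Z}$, with $I_0=[-1,0]$ and
\[
|I_j|=\rho^{\,j\bmod(k+1)}.
\]
Let $\psi_j:[0,1]\to I_j$ be the increasing affine bijection, and define $h(\psi_j(y))=\psi_{j-1}(y)$. The slopes of $h$ are $1-\nu$ and $\rho^k$. Hence $d(t)=t-h(t)$ is continuous and positive, satisfies $\dot d\leq\nu$, and has period $P_0=\sum_{j=0}^k\rho^j$. Take $\tau=\max d$ and $P=(J+1)P_0$. An admissible jump leads from $\psi_j(y)$ to $\psi_{j+1}(y)$.

Starting from $0=\psi_1(0)$, make $k$ jumps to reach $\psi_{k+1}(0)$. Then, for $i=1,\dots,J$, put $j=i(k+1)$ and choose $(i-1)/J\leq s\leq t<i/J$. From the current point $\psi_j((i-1)/J)$, continue as follows:
\begin{itemize}
\item run to $\psi_j(s)$ and make $k$ jumps to $\psi_{j+k}(s)$;
\item run to $\psi_{j+k}(t)$, inside an interval of length $\rho^k$;
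\item jump to $\psi_{j+k+1}(t)$ and run to $\psi_{j+k+1}(i/J)$.
\end{itemize}
The chain ends at $\psi_{(J+1)(k+1)}(1)=P$ and has fewer than $(J+1)(k+1)$ jumps. In each cycle, choose $s$ and $t$ to approach the largest increment of $X$ on the middle run. The other $2J$ runs lie in fixed intervals of unit length. Therefore
\[
\E S\geq J\,D(\rho^k/J)-(J+1)(k+1)\ln q-2J\,\E\max_{0\leq s,t\leq1}|X(t)-X(s)|.
\]
By (\ref{rise}) and the choice of $J$, this is positive for large $k$.

\emph{Item 2.} Take $P=J\tau/2$, and divide $[0,P]$ into $J$ intervals of length $\tau/2$. Run along the largest increment of $X$ in each of them, and connect these runs by jumps. All the jumps have length at most $\tau$. Add one initial jump from $0$ and one final jump to a point arbitrarily close to $P$. This gives
\[
\E S\geq J\,D(\tau/2)-(J+1)\ln q.
\]
By (\ref{rise}), $D(\tau/2)>\ln q$ for large $\tau$. Then $\E S>0$ for large $J$.
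\end{proof}

Item 1 shows that, for every $\sigma>0$ and every $q$, Razumikhin's theorem fails for some bounded deterministic delay with $\dot d<1$. On the other hand, $m$ can be taken arbitrarily close to $\theta$ in Corollary \ref{variable}. The critical gains in the two cases are therefore
\[
(1-\nu)^{-1/\theta+o(1)}\quad(\nu\to1)\qquad\text{and}\qquad\tau^{1/\theta+o(1)}\quad(\tau\to\infty),
\]
both for moment stability and for almost sure stability.

\section{\label{sec5}Numerical Examples}

The first example shows that the theory can give an exact robust stability bound. The second combines an indefinite rate with a state-dependent delay.

\textbf{Example 1}: Consider a state that relaxes toward a multiple of its delayed value at an unknown rate:
\begin{equation}
\dd x(t)=\big[-ax(t)+c(t,x_t,r(t))\big(bx(t-\tau)-x(t)\big)\big]\dd t+sx(t)\,\dd w(t). \label{ex1}
\end{equation}
Here $a,b,s>0$, and $c\geq0$ is any measurable functional for which a solution exists. No upper bound on $c$ is known. Without noise, Razumikhin's theorem gives stability for all $c$ and $\tau$ when $b<1$.

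Take $V=|x|^p$ and $q=b^{-p}$. When $|x(t)|>b|x(t-\tau)|$, the term containing $c$ does not increase $V$. Hence $\mathrm{(B_1)}$ holds with $\delta=0$, $\lambda=p(a-(p-1)s^2/2)$ and $\sigma=ps$. By Theorem \ref{th1}, system (\ref{ex1}) is $p$th moment exponentially stable for all $c$ and $\tau$ if
\[
b^p<\frac{2a-(p-1)s^2}{2a+(p+1)s^2}.
\]
With $V=|x|$, condition $\mathrm{(B_3)}$ holds with $\lambda=a+s^2/2$ and $\sigma=s$. By Corollary \ref{constant}, the system is almost surely exponentially stable for all $c$ and $\tau$ if
\[
b<\exp\Big(-\frac{2s^2}{2a+s^2}\Big).
\]
Neither bound can be increased. Indeed, on positive solutions, (\ref{test}) is (\ref{ex1}) with $c=K\mathbf{1}_{\{bx(t-\tau)>x(t)\}}$, so Theorem \ref{th3} applies. For $a=s=1$, the exact thresholds for $b$ are $1/\sqrt5\approx0.447$ in mean square and $\e^{-2/3}\approx0.513$ almost surely.

\textbf{Example 2}: Consider
\[
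\dd x=\big[\tfrac12(t\cos t^2-\lambda-s^2)x-x^3+by^3+u\big]\dd t+sx\,\dd w,\qquad y=x\big(t-d(t,x_t,r(t))\big),
\]
where $\lambda,s>0$ and the delay takes values in $[0,\tau]$. The unbounded coefficient $t\cos t^2$ is borrowed from the examples of \cite{ZE,ZL}. For $V=x^2$,
\[
\cL_V=(t\cos t^2-\lambda)V-2x^4+2bxy^3+2xu.
\]
For $b\neq0$ this admits no upper bound that is linear in $y^2$. In addition, since the delay is random, $\E y^2$ need not be bounded by $\sup_{t-\tau\le t'\le t}\E x^2(t')$.

Use (\ref{window}) with $|b|q^{3/2}<1$ and $\varpi(|u|)=(|u|/(1-|b|q^{3/2}))^{2/3}$. Then $\mathrm{(B_1)}$ holds with $\sigma=2s$ and $\mu(t)=t\cos t^2-\lambda$, which is a USF with parameters $(\lambda,1)$. By Theorem \ref{th1}, the system is mean-square ISS if
\[
\e\,|b|^{2/3}\Big(1+\frac{4s^2}\lambda\Big)\kappa(4s^2\tau)<1.
\]
For $\lambda=\tau=1$ and $s=0.1$, this holds when $|b|\leq0.118$. If the delay is constant, the factor $\kappa$ can be dropped, whatever the length of the delay.

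\section{\label{sec6}Conclusion}

Razumikhin theorems with pathwise hypotheses were established for $p$th moment ISS, iISS and almost sure stability of time-varying stochastic time-delay systems. For a constant delay, noise multiplies the optimal delay-independent gain by exactly $1+\sigma^2/\lambda$ in the moment theorem and by $\e^{\sigma^2/\lambda}$ in the almost sure theorem. For arbitrary time-varying delays no delay-independent gain exists, and the exact exponents of the required gain were determined. The results leave open the case of equality in the gain conditions, the optimal prefactors for variable delays, and the extension to Razumikhin functions that depend on the switching mode.

\end{document}
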